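# A polynomial bound in Gyárfás' complementation conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scott and Seymour proved Gyárfás' conjecture that, for each $c$, the complements of the graphs whose induced subgraphs all satisfy $\chi\le\omega+c$ form a $\chi$-bounded class. Their bound is doubly exponential in $\omega$. We prove a bound that is polynomial in both $c$ and $\omega$. For fixed $c$ it is $O(\omega^6\log^2\omega)$. The main tool is a theorem for rounding fractional colourings. It also shows that if every component of a forest $F$ is such that excluding it gives a polynomially $\chi$-bounded class, then excluding $F$ does too.

## 1. Introduction

Graphs are finite and simple, and logarithms are natural. We write $\chi,\chi_f,\omega,\alpha$ for the chromatic, fractional chromatic, clique and stability numbers, and $\chi(X)$ for $\chi(G[X])$. Two vertex sets are *anticomplete* if they are disjoint and no edge joins them. For $D\subseteq V(G)$, let $N(D)$ be the set of vertices with a neighbour in $D$, and let $N[D]=D\cup N(D)$. A hereditary class is *polynomially $\chi$-bounded* if, on that class, $\chi$ is bounded by a polynomial in $\omega$. From here on, all constants in $O(\cdot)$ are absolute.

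### Previous results

Lovász [15] proved that the complement of a perfect graph is perfect. Gyárfás [10, Conjecture 6.3] conjectured an approximate version: if every induced subgraph $H$ of $\overline G$ satisfies $\chi(H)\le\omega(H)+c$, then $\chi(G)$ is bounded in terms of $c$ and $k=\omega(G)$.

Scott and Seymour [17] proved this conjecture. Their bound is $\tau(k,c)$, where $\tau(1,c)=1$ and, for $k\ge2$,
$$\tau(k,0)=2^{2^{k+2}},\qquad \tau(k,c)=\tau(k,c-1)+21\,\tau(k-1,c).$$
The first term comes from their theorem on graphs with no odd hole [16]. They also deduced a doubly exponential bound for *almost perfect* graphs, those in which every induced subgraph $H$ satisfies $\alpha(H)\omega(H)\ge|V(H)|-1$. This settled Conjecture 6.8 of [10].

To my knowledge, no subexponential bound was known in either problem, even for $c=1$. The use of [16] can be avoided with the strong perfect graph theorem, but the induction still loses at least a constant factor whenever the clique number increases by one. Moreover, $\chi$-bounded classes need not be polynomially $\chi$-bounded [5].

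The closest related results are these.

- Gyárfás, Li, Machado, Sebő, Thomassé and Trotignon [11] treated the case where $\chi(H)=\omega(H)$ whenever $\omega(H)$ exceeds a threshold. Their proof gives a polynomial whose degree grows with the threshold.
- Chudnovsky, Scott, Seymour and Spirkl [9] proved polynomial bounds for graphs without many pairwise anticomplete holes, each odd or of length four. Our graphs may have arbitrarily many pairwise anticomplete 4-holes.
- The known lower bounds are linear: $(c+2)k/2$ for large $k$ in the complementation problem (see [10, 11]), and $3k/2$ for even $k$ for almost perfect graphs, by Lan and Zhong [14].

### New results

**Theorem 1.** *Let $c,k\ge1$ be integers. Let $G$ be a graph with $\omega(G)\le k$ such that $\chi(H)\le\omega(H)+c$ for every induced subgraph $H$ of $\overline G$. Then*
$$\chi(G)=O\big(c^4k^5(c+k)\log^2(2ck)\big)\qquad\text{and}\qquad\chi_f(G)=O(ck^2).$$

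The degree in $k$ is thus independent of $c$. I do not know whether a linear bound holds.

**Theorem 2.** *Every almost perfect graph with clique number $k\ge1$ has chromatic number $O(k^7\log^2(2k))$.*

For positive integers $s,m$, call $G$ **$(s,m)$-dominated** if every $W\subseteq V(G)$ has a subset $D$ with
$$|D|\le s\qquad\text{and}\qquad\chi(W\setminus N(D))\le m.$$
Using $N[D]$ instead of $N(D)$ gives the same notion, because the vertices of $D\setminus N(D)$ are isolated in $G[W\setminus N(D)]$.

Our main tool replaces induction on the clique number.

**Theorem 3.** *If $G$ is $(s,m)$-dominated and $\chi_f(G)\le q$, where $q\ge2$, then*
$$\chi(G)\le 4000\,m\,s\,q^2\log q\,\log(32s).$$

A hereditary class has the *Erdős–Hajnal property* if, for some $\varepsilon>0$, each of its $n$-vertex members has a clique or stable set of size at least $n^\varepsilon$. Our method gives the following general criterion.

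**Theorem 4.** *A hereditary class $\mathcal C$ is polynomially $\chi$-bounded if and only if both of the following hold:*

- *$\mathcal C$ has the Erdős–Hajnal property;*
- *there is a polynomial $P$ such that every $G\in\mathcal C$ has a set $D$ of at most $P(\omega(G))$ vertices with $\chi(V(G)\setminus N[D])\le P(\omega(G))$.*

Following [8], call a forest $F$ *good* if the graphs with no induced copy of $F$ are polynomially $\chi$-bounded.

**Corollary 5.** *Fix an integer $c\ge1$.*

1. *The graphs with no $c+1$ pairwise anticomplete imperfect induced subgraphs are polynomially $\chi$-bounded.*
2. *The graphs with no $c+1$ pairwise anticomplete odd holes are polynomially $\chi$-bounded if and only if the graphs with no odd hole are.*
3. *If every component of a forest is good, then the forest is good.*

The class in part 2 was shown to be $\chi$-bounded in [17]. Part 3 was left open by Chudnovsky, Scott, Seymour and Spirkl [8], who proved that adding a four-vertex path as a new component preserves goodness.

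### Results and ideas used

Let $C$ be a shortest odd hole in a graph. A vertex outside $C$ is *$C$-major* if its neighbours in $C$ are not contained in a three-vertex subpath of $C$. Theorems 1 and 2 use two published results.

- **(A)** A graph with no odd hole and no odd antihole is perfect [6].
- **(B)** If $C$ is a shortest odd hole in a graph $H$, there is $Y\subseteq V(H)$ with $|Y|\le6$ such that every $C$-major vertex belongs to $N[Y]$ [17, 3.1].

Corollary 5 uses two more. Here "$F$-free" means having no induced copy of $F$.

- **(C)** If the $F_1$-free graphs and the $F_2$-free graphs have the Erdős–Hajnal property, then so do the $(F_1+F_2)$-free graphs, where $+$ denotes disjoint union. This is a special case of the substitution theorem of [1].
- **(D)** The $C_5$-free graphs have the Erdős–Hajnal property [7].

Section 2 borrows two devices from online learning: multiplicative updates with an entropy projection, as in [12], and splitting a hypothesis into weighted copies, as in [2]. Learning theory is applied to other colouring problems in [4]. Section 3 uses the Kleitman–Winston algorithm [13] on a random sample, in the manner of [3]. Both sections are self-contained.

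## 2. Rounding a fractional colouring

In this section we prove Theorem 3.

Since $\chi_f(G)\le q$, there is a probability distribution on the stable sets of $G$ that covers each vertex with probability at least $1/q$. Let $\Omega$ be its support, regarded as a finite probability space. For real functions on $\Omega$, write $\langle g,h\rangle=\mathbb E[gh]$. Put
$$\mathcal P=\{g:\Omega\to[0,q]\ :\ \mathbb E g=1\}.$$
For each vertex $v$, let $S_v=\{I\in\Omega:v\in I\}$ and $f_v=\mathbf 1_{S_v}/\mathbb P(S_v)$. Then $f_v\in\mathcal P$, and
$$\langle f_u,f_v\rangle=0\quad\text{whenever }uv\in E(G).\tag{1}$$

A *guess* is a strictly positive member of $\mathcal P$. The quantity $\langle f_v,\log g\rangle$, which is at most $\log q$, measures how well $g$ approximates $f_v$. We will maintain a weighted family of guesses. In each round we colour a set with $m$ new colours, and use the fact that a vertex is still uncoloured to improve the guesses for it.

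**Lemma 6.** *For every guess $g$ and every $h\in\mathcal P$, there is a guess $g^h$ such that, for all $f\in\mathcal P$,*
$$\langle f,\log g^h\rangle-\langle f,\log g\rangle\ \ge\ \frac1q\Big(\frac12\langle g,h\rangle-\langle f,h\rangle\Big).$$

*Proof.* Let $u=ge^{-h/q}$, so $0<u\le q$. Since $e^{-y}\le1-y/2$ for $0\le y\le1$,
$$\mathbb Eu\le1-\frac{\langle g,h\rangle}{2q}\le1.$$
By continuity there is $t\ge1$ such that $g'=\min(q,tu)$ has mean $1$. Thus $g'$ is a guess.

Let $f\in\mathcal P$. The function $\log(g'/(tu))$ is nonpositive, and wherever it is nonzero we have $g'=q\ge f$. As $\mathbb E(f-g')=0$, it follows that
$$\langle f-g',\log(g'/u)\rangle=\langle f-g',\log(g'/(tu))\rangle\ge0.$$
Using $y\log(y/z)\ge y-z$ for $y,z>0$, we obtain
$$\langle f,\log(g'/u)\rangle\ge\langle g',\log(g'/u)\rangle\ge1-\mathbb Eu\ge\frac{\langle g,h\rangle}{2q}.$$
Since $\log u=\log g-h/q$, we may take $g^h=g'$. ∎

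All measures on $\mathcal P$ below are nonnegative and finitely supported.

**Lemma 7.** *Let $\lambda$ be a probability measure on guesses, and let $\gamma>0$. There is a probability measure $\nu$ with $\nu(g)\le2q\lambda(g)$ for all $g$, and*
$$(\nu\times\nu)\{(g,h):\langle g,h\rangle<\gamma\}\le2\gamma.$$

*Proof.* For $x\in\Omega$, put
$$A(x)=\sum_g\lambda(g)g(x),\qquad B(x)=\sum_{(g,h):\,\langle g,h\rangle<\gamma}\lambda(g)\lambda(h)g(x)h(x).$$
Then $\mathbb E[A^2]\ge(\mathbb EA)^2=1$ and $\mathbb EB\le\gamma$. So some $x$ satisfies
$$A(x)^2\ge\frac12+\frac{B(x)}{2\gamma}.$$
Set $\nu(g)=\lambda(g)g(x)/A(x)$. This is at most $\sqrt2\,q\lambda(g)$, and the probability in the statement equals $B(x)/A(x)^2\le2\gamma$. ∎

**Proof of Theorem 3.** Put
$$\theta=\frac1{200s},\qquad K=\frac{2q}{\theta}\log(32s),\qquad \sigma_v(g)=\exp\big(K\langle f_v,\log g\rangle\big).$$
A *certificate* for $X\subseteq V(G)$ is a measure $w$ on guesses such that
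$$\sum_g w(g)\sigma_v(g)\ge1\qquad\text{for every }v\in X.$$
Its *mass* is $\sum_gw(g)$. A unit mass on the constant function $1$ is a certificate for $V(G)$. Since $\sigma_v(g)\le q^K$, every certificate for a nonempty set has mass at least $q^{-K}$.

**Claim.** *If a nonempty set $X$ has a certificate of mass $M$, then there is $X'\subseteq X$ such that $\chi(X\setminus X')\le m$ and $X'$ has a certificate of mass at most $(1-\frac1{8q})M$.*

*Choosing $X'$.* Let $w$ be the certificate. Apply Lemma 7 with $\lambda=w/M$ and $\gamma=3\theta$ to obtain $\nu$. Define
$$W=\Big\{v\in X:\ \nu\{h:\langle f_v,h\rangle<\theta\}\le\frac1{4s}\Big\}.$$
Choose $D\subseteq W$ with $|D|\le s$ and $\chi(W\setminus N(D))\le m$. Put
$$X'=(X\setminus W)\cup(W\cap N(D)).$$
Then $\chi(X\setminus X')\le m$.

*Typical guesses.* Call a guess $g$ in the support of $\nu$ *typical* if

- (i) $\nu\{h:\langle g,h\rangle<3\theta\}\le1/(8s)$, and
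- (ii) $\langle g,f_d\rangle\ge\theta$ for all $d\in D$.

By Lemma 7 and Markov's inequality, (i) fails with $\nu$-probability at most $6\theta\cdot8s<1/4$. Since $D\subseteq W$, (ii) fails with probability at most $|D|/(4s)\le1/4$. Hence the typical guesses have $\nu$-measure at least $1/2$.

*Improving a typical guess.* Let $\pi$ be the measure on $\mathcal P$ obtained from $\nu$ by adding mass $1/s$ at $f_d$ for each $d\in D$. Its total mass is at most $2$.

Fix a typical $g$ and a vertex $v\in X'$. We show that the set of $h$ satisfying
$$\tfrac12\langle g,h\rangle-\langle f_v,h\rangle\ge\theta/2\tag{2}$$
has $\pi$-measure at least $1/(8s)$. There are two cases.

- Suppose $v\notin W$. The guesses $h$ with $\langle f_v,h\rangle<\theta$ have $\nu$-measure more than $1/(4s)$. By (i), those among them with $\langle g,h\rangle\ge3\theta$ have measure at least $1/(8s)$. They all satisfy (2).
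- Suppose $v$ has a neighbour $d\in D$. Then $h=f_d$ satisfies (2) by (1) and (ii), and $\pi(h)\ge1/s$.

By Lemma 6, inequality (2) implies
$$\sigma_v(g^h)\ge e^{K\theta/(2q)}\sigma_v(g)=32s\,\sigma_v(g).$$
Therefore
$$\sum_h\frac{\pi(h)}4\,\sigma_v(g^h)\ge\sigma_v(g)\qquad\text{for all typical }g\text{ and all }v\in X'.\tag{3}$$

*The new certificate.* For each typical $g$, let $z(g)=M\nu(g)/(2q)$, so that $z(g)\le w(g)$. Simultaneously for all typical $g$, remove mass $z(g)$ from $g$ and add mass $z(g)\pi(h)/4$ at $g^h$ for each $h$ in the support of $\pi$.

By (3), the resulting measure is a certificate for $X'$. The mass removed is at least $M/(4q)$, and at most half as much is added. This proves the claim.

Now start with $X=V(G)$ and apply the claim repeatedly, using $m$ new colours in each round. If the remaining set is nonempty after $T$ rounds, then $q^{-K}\le e^{-T/(8q)}$. So the number of rounds is at most
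$$8qK\log q+1=3200\,sq^2\log q\,\log(32s)+1,$$
and the theorem follows. ∎

## 3. Bounding the fractional chromatic number

For an $(s,m)$-dominated graph, a bound on $\chi_f$ follows from information about small subgraphs.

**Lemma 8.** *Let $G$ be $(s,m)$-dominated. Let $\rho,r,b$ be positive integers with $r\ge4s\log^2(15\rho)$, and put $n=\rho r$. Suppose that*

- *every set of $n$ vertices includes a stable set of size $r$, and*
- *every set of at most $2n^2$ vertices has chromatic number at most $b$.*

*Then $\chi_f(G)\le\max(2b,\,60\rho m)$.*

*Proof.* By linear programming duality, it suffices to find, for every probability measure $\lambda$ on $V(G)$, a stable set of measure at least $1/\max(2b,60\rho m)$.

Let $B=\{v:\lambda(v)>1/(2n^2)\}$. Then $\chi(B)\le b$, so we are done if $\lambda(B)\ge1/2$. Otherwise let $\mu$ be $\lambda$ conditioned on $V(G)\setminus B$. We have $\mu\le2\lambda$, and $\mu(v)\le1/n^2$ for all $v$.

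Put $\delta=1/(15\rho)$ and $L=\log(15\rho)$. A stable set of $\mu$-measure greater than $\delta/(2m)$ has $\lambda$-measure at least $1/(60\rho m)$. Suppose, for a contradiction, that no such stable set exists.

Let $U\subseteq V(G)$ with $\mu(U)>\delta$. There is $D\subseteq U$ with $|D|\le s$ and $\chi(U\setminus N(D))\le m$, and hence $\mu(U\setminus N(D))\le\delta/2$. We can therefore fix a vertex $v_U\in U$ with
$$\mu(U\cap N(v_U))\ge\frac{\mu(U)}{2s}.\tag{4}$$

Given a stable set $I$, run the following procedure. Start with $U=V(G)$ and $F=\emptyset$. While $\mu(U)>\delta$:

- if $v_U\in I$, add $v_U$ to $F$ and delete $N[v_U]$ from $U$;
- otherwise, delete $v_U$ from $U$.

At the end, $F\subseteq I\subseteq F\cup U$ and $\mu(U)\le\delta$. By (4), $|F|\le2sL+1\le3sL$. Running the procedure on $F$ in place of $I$ gives the same sequence of steps. Thus the final set $U$ depends only on $F$, and we denote it by $U(F)$.

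Sample $v_1,\dots,v_n$ independently from $\mu$. They are distinct with probability at least $1-\binom n2/n^2>1/2$. When they are distinct, some $r$ of them form a stable set. In that case there are sets $J\subseteq R\subseteq\{1,\dots,n\}$, with $|R|=r$ and $|J|\le3sL$, such that $F=\{v_j:j\in J\}$ is stable and $v_i\in U(F)$ for all $i\in R\setminus J$.

For fixed $J$ and $R$, conditioning on $(v_j)_{j\in J}$ shows that this event has probability at most $\delta^{r-|J|}\le\delta^re^{3sL^2}$. There are at most $2^r\binom nr\le(2e\rho)^r$ pairs $(J,R)$. The total probability is therefore at most
$$(2e/15)^re^{3sL^2}\le e^{-r+3sL^2}\le e^{-sL^2}<\frac12,$$
a contradiction. ∎

**Lemma 9.** *Let $c,k\ge1$ be integers. If $G$ is $(s,m)$-dominated and $|V(H)|\le k(\alpha(H)+c)$ for every induced subgraph $H$, then*
$$\chi_f(G)=O\big(k(m+c+\log(2ks))\big).$$

*Proof.* Every set $Z$ of at least $2ck$ vertices includes a stable set of size at least $|Z|/k-c\ge|Z|/(2k)$. Take
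$$\rho=2k,\qquad r=c+\lceil4s\log^2(30k)\rceil,\qquad n=2kr.$$
Since $n\ge2ck$, the first condition of Lemma 8 holds.

To colour a set of at most $2n^2$ vertices, repeatedly remove a largest stable set until fewer than $2ck$ vertices remain, and give each remaining vertex its own colour. Each removal multiplies the size by at most $1-1/(2k)$. So the second condition holds with
$$b=2ck+\lceil2k\log(2n^2)\rceil=O\big(k(c+\log(2ks))\big).$$
Now apply Lemma 8. ∎

## 4. Finding the dominating sets

The next lemma rests on Scott and Seymour's analysis of a shortest odd hole [17]. The additional observation is that few of the pieces attached along the hole can have large chromatic number.

**Lemma 10.** *Let $a,p,\tau\ge1$ be integers. Suppose that $G$ has no $a+1$ pairwise anticomplete odd holes, and no $p+1$ pairwise anticomplete vertex sets each of chromatic number greater than $\tau$. Then every $W\subseteq V(G)$ has subsets $D,R$ such that $G[R]$ has no odd hole,*
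$$|D|\le a(21p+6),\qquad\text{and}\qquad\chi\big(W\setminus(R\cup N[D])\big)\le a(21\tau+3).$$

*Proof.* First let $U\subseteq V(G)$, and let $C$ be a shortest odd hole of $G[U]$. We construct $D_C\subseteq U$ with
$$|D_C|\le21p+6,\qquad\chi\big((U\cap N[V(C)])\setminus N[D_C]\big)\le21\tau+3.\tag{5}$$

Write the vertices of $C$ in order as $x_i$, for $i\in\mathbb Z_\ell$. For $j\in\{0,1,2\}$, let $X_{i,j}$ be the set of vertices of $U\setminus V(C)$ that are adjacent to $x_i$ and $x_{i+j}$ and have no neighbour in $C$ outside $\{x_i,\dots,x_{i+j}\}$. Every vertex of $U\cap N[V(C)]$ lies in $C$, is $C$-major, or lies in some $X_{i,j}$.

We claim that $X_{i,j}$ and $X_{i+d,j}$ are anticomplete whenever $4\le d\le\ell-4$. They are disjoint by definition. If $u\in X_{i,j}$ is adjacent to $v\in X_{i+d,j}$, then
$$u,x_{i+j},\dots,x_{i+d},v\qquad\text{and}\qquad v,x_{i+d+j},\dots,x_{i+\ell},u$$
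are the vertex sequences of induced cycles, of lengths $d-j+3$ and $\ell-d-j+3$. Both lengths lie between $5$ and $\ell-1$, and their sum is odd. So one of these cycles is an odd hole of $G[U]$ shorter than $C$, a contradiction.

Each element of $\mathbb Z_\ell$ is within cyclic distance three of at most six others. Greedy colouring therefore partitions $\mathbb Z_\ell$ into at most seven classes, such that distinct elements of a class are at cyclic distance at least four. Hence the sets $X_{i,j}$ fall into at most $21$ families, each consisting of pairwise anticomplete sets.

In each family, at most $p$ sets have chromatic number greater than $\tau$. For each such $X_{i,j}$, put $x_i$ in $D_C$, so that $X_{i,j}\subseteq N(D_C)$. The union of the other sets in the family is $\tau$-colourable. Also put in $D_C$ the at most six vertices given by (B), applied to $G[U]$. Since $C$ is 3-colourable, (5) follows.

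Now start with $U=W$. While $G[U]$ has an odd hole, choose a shortest one $C$, record $D_C$, and replace $U$ by $U\setminus N[V(C)]$. The chosen holes are pairwise anticomplete, so there are at most $a$ steps. Let $R$ be the final set $U$, and let $D$ be the union of the recorded sets. Summing (5) proves the lemma. ∎

**Lemma 11.** *Let $a,p,k\ge1$ be integers. Suppose that $\omega(G)\le k$, and that $G$ has no $a+1$ pairwise anticomplete odd holes and no $p+1$ pairwise anticomplete imperfect induced subgraphs. Then $G$ is $(s,m)$-dominated, where*
$$s=a(21p+6)+p(2k+1),\qquad m=a(21k+3)+k.$$

*Proof.* An induced subgraph with chromatic number greater than $k$ is imperfect. So, given $W$, we can apply Lemma 10 with $\tau=k$ to obtain $D$ and $R$.

Take a maximal family of pairwise anticomplete odd antiholes in $G[R]$, and let $D'$ be the union of their vertex sets. There are at most $p$ of them, and each has at most $2k+1$ vertices. By maximality and (A), $G[R\setminus N[D']]$ is perfect, and hence $k$-colourable. Thus $|D\cup D'|\le s$ and $\chi(W\setminus N[D\cup D'])\le m$. ∎

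## 5. Proofs of the main results

**Proof of Theorem 1.** Let $\overline\chi(H)=\chi(\overline H)$ denote the clique cover number. The hypothesis says that $\overline\chi(H)\le\alpha(H)+c$ for every induced subgraph $H$ of $G$. In particular,
$$|V(H)|\le k\,\overline\chi(H)\le k(\alpha(H)+c).$$

The difference $\overline\chi-\alpha$ is additive over components, and it equals $1$ for an odd hole or an odd antihole. By (A), $G$ therefore has no $c+1$ pairwise anticomplete imperfect induced subgraphs. Lemma 11, with $a=p=c$, shows that $G$ is $(s,m)$-dominated with
$$s=O(c(c+k)),\qquad m=O(ck).$$
Lemma 9 gives $\chi_f(G)=O(ck^2)$. Theorem 3 now gives
$$\chi(G)=O\big(ck\cdot c(c+k)\cdot(ck^2)^2\cdot\log^2(2ck)\big),$$
as required. ∎

**Proof of Theorem 2.** Let $G$ be almost perfect, with clique number $k$. If $H$ is the disjoint union of two odd holes, or of two odd antiholes of the same length, then $|V(H)|=\alpha(H)\omega(H)+2$. So $G$ has no such induced subgraph.

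Every odd antihole of $G$ has length $2j+1$ with $2\le j\le k$. By (A), it follows that $G$ has at most $k$ pairwise anticomplete imperfect induced subgraphs. Lemma 11, with $a=1$ and $p=k$, shows that $G$ is $(s,m)$-dominated with $s=O(k^2)$ and $m=O(k)$.

Every induced subgraph $H$ satisfies $|V(H)|\le k(\alpha(H)+1)$, so Lemma 9 gives $\chi_f(G)=O(k^2)$. Theorem 3 gives $\chi(G)=O(k\cdot k^2\cdot k^4\log^2(2k))$. ∎

**Proof of Theorem 4.** If $\mathcal C$ is polynomially $\chi$-bounded, then $|V(G)|\le\alpha(G)\chi(G)$ gives the Erdős–Hajnal property, and we may take $D=\emptyset$.

Conversely, suppose both conditions hold. We may assume that $P$ has positive integer coefficients. Choose an integer $t\ge2$ such that every $n$-vertex member of $\mathcal C$ has a clique or stable set of size at least $n^{1/t}$. Choose a positive integer $A$, depending only on $t$, such that
$$4\log^2(15y^{t-1})\le A\sqrt y\qquad\text{for all }y\ge1.$$

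Let $G\in\mathcal C$, and put $k=\omega(G)$ and $s=P(k)$. Since $\mathcal C$ is hereditary, $G$ is $(s,s)$-dominated. Set
$$r=k+A^2s^2,\qquad\rho=r^{t-1},\qquad n=r^t,\qquad b=2n^2.$$
Then $4s\log^2(15\rho)\le As\sqrt r\le r$. Since $r>k$, every set of $n$ vertices includes a stable set of size $r$. The second condition of Lemma 8 holds trivially. That lemma bounds $\chi_f(G)$ by a polynomial in $k$, and Theorem 3 then does the same for $\chi(G)$. ∎

**Proof of Corollary 5.** The classes in parts 1 and 2 exclude the disjoint union of $c+1$ copies of $C_5$. They therefore have the Erdős–Hajnal property, by (C) and (D).

Part 1 follows from Theorem 4 and Lemma 11, with $a=p=c$.

In part 2, one implication is immediate. For the other, let $Q$ be a polynomial with positive integer coefficients such that $\chi\le Q(\omega)$ for graphs with no odd hole. Let $G$ have no $c+1$ pairwise anticomplete odd holes, and put $\tau=Q(\omega(G))$. Every vertex set with chromatic number greater than $\tau$ contains an odd hole, so Lemma 10 applies with $a=p=c$ and $W=V(G)$. It gives a set $D$ with
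$$|D|\le c(21c+6),\qquad\chi(V(G)\setminus N[D])\le c(21\tau+3)+\tau.$$
Now apply Theorem 4.

For part 3, it suffices to show that $F_1+F_2$ is good whenever $F_1$ and $F_2$ are. The $F_i$-free graphs have the Erdős–Hajnal property for $i=1,2$, so by (C) the $(F_1+F_2)$-free graphs have it too. Let $G$ be $(F_1+F_2)$-free. If $G$ is $F_1$-free, take $D=\emptyset$. Otherwise let $D$ induce a copy of $F_1$, so that $G-N[D]$ is $F_2$-free. In both cases $|D|\le|V(F_1)|$, and $\chi(G-N[D])$ is bounded by a polynomial in $\omega(G)$. Theorem 4 completes the proof. ∎
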